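# Extremal transitions of toric hypersurfaces by one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ and $\widetilde Z$ be toric hypersurfaces related by the extremal transition induced by a toric blow-up. Mi and Shoemaker proved that the ambient quantum $D$-module of $\widetilde Z$, after analytic continuation and restriction of one parameter, has that of $Z$ as a subquotient, compatibly with pairings and integral structures. We give a short direct proof in the same generality. One contour integral shows that the hypergeometric series of $\widetilde Z$ tends, as the exceptional parameter goes to infinity, to the pullback of the series of $Z$.

## 1. Introduction

**Previous results.** Li and Ruan [LR] determined how Gromov–Witten invariants change under small transitions of threefolds. Iritani and Xiao [IX] found subquotient statements in higher-dimensional examples. Mi [M1, M2] treated cubic and degree-four transitions by continuing $I$-functions. More recently, Lee, Wang and Wang [LWW] treated Type II threefold transitions by a limit in the exceptional parameter, and You [Y] studied a relative analogue.

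The general theorem for toric blow-ups is due to Mi and Shoemaker [MS, Theorems 1.1 and 8.2]. Theirs is the only proof I know. It has four parts.

1. Quantum Serre duality [Sh] replaces both hypersurfaces by total spaces of line bundles.
2. The crepant transformation theorem [CIJ] relates one total space to an auxiliary stack $\overline{\mathcal T}$.
3. That theorem is extended to compactly supported and narrow cohomology.
4. Stable maps and virtual classes of $\overline{\mathcal T}$ are compared with those of the other total space.

**What is new.** The proof below uses none of these four parts. Its Gromov–Witten input is the mirror theorem, which concerns one target at a time and says nothing about transitions or analytic continuation.

The idea is as follows. In each degree, the series of $\widetilde Z$ has the form $\sum_n f(n+\sigma)y^{n+\sigma}$ with $\sigma$ nilpotent. Here $f(0)$ is the corresponding term for $Z$, and $f$ vanishes at the positive integers. Replacing the sum by $\sum_{n\in\mathbb Z} f(n)y^n$, with the same lower cutoff, changes it by an integral that tends to zero as $y\to\infty$. So the limit is $f(0)$.

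Sections 3–5 prove the theorem as a statement about $Z$ and $\widetilde Z$ alone (Theorem A). Orbifolds and extended parameters are allowed, and no positivity of $c_1(Z)$ is assumed. The proof also shows that the connection is rational in $y$, computes its monodromy at infinity, and identifies the map of lattices as plain pullback. Section 6 derives, from the same integral, the formulation in [MS, Theorem 8.2] that mentions $\overline{\mathcal T}$ (Theorem B).

The Mellin–Barnes method is classical, and its $K$-theoretic form is due to Borisov and Horja [BH]. Shifted $I$-functions appear in [I2]. The Birkhoff factorization argument in Step 1 of §5 follows [CIJ].

## 2. Statement

### Geometry

Let a torus $K$ with cocharacter lattice $\mathbb L$ act on $\mathbb C^m$ with weights $D_1,\dots,D_m$. Let $X=[U/K]$ be the GIT quotient for a stability condition $\omega$ in an open chamber $C$. We assume that $X$ is a Deligne–Mumford stack with projective coarse space. An *anticone* is the set of indices of the nonzero coordinates of a point of $U$. A set containing an anticone is an anticone.

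Let $q:\widetilde X\to X$ be the blow-up of $B=\{x_1=\dots=x_k=0\}\ne\emptyset$, with exceptional divisor $E$. Put
$$c=k-1\ge1,\qquad P=\mathcal O(-E).$$
The stack $\widetilde X$ is a quotient by $K\times\mathbb C^*$. The coordinate $x_j$ has weight $(D_j,1)$ for $j\le k$ and $(D_j,0)$ for $j>k$. A new coordinate $x_e$ has weight $(0,-1)$. We have
$$q(x,x_e)=(x_1x_e,\dots,x_kx_e,x_{k+1},\dots,x_m),\qquad \widetilde U=q^{-1}(U)\setminus\{x_1=\dots=x_k=0\}.$$
The chamber of $\widetilde X$ contains $(\omega,\epsilon)$ for small $\epsilon>0$, and its closure contains $C\times0$.

Fix a character $D$ of $K$ and put $\widetilde D=(D,c)=q^*D-cE$. Assume that the monomials of weight $D$ have no common zero on $U$, and likewise for $\widetilde D$ on $\widetilde U$. This restates the conditions on support functions in [MS]. Let $Z\subset X$ and $\widetilde Z\subset\widetilde X$ be general hypersurfaces of these weights, and let $N$ be their dimension.

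Let $A=H^*(IX;\mathbb C)$ with the ordinary cup product. The orbifold Chern character identifies $A$ with $K(X)\otimes\mathbb C$. We use this identification throughout, and write $K$-theoretic pushforwards with a subscript $!$. Let $V=A|_Z$ be the ambient cohomology. Define $\widetilde A$ and $\widetilde V$ similarly, and regard $\widetilde A$ as an $A$-algebra through $q^*$. We keep the standing assumption of [MS, §2.3] that the Poincaré pairings on $V$ and $\widetilde V$ are nondegenerate.

### Quantum $D$-modules

We recall the standard formalism [I1, I2], with Novikov variables set to $1$. The Dubrovin connection $\nabla^Z$ on the trivial $V$-bundle has the flat pairing
$$S(\xi,\xi')=(2\pi iz)^N\langle\xi(-z),\xi'(z)\rangle .$$
Let $L_Z=1+O(z^{-1})$ be its fundamental solution. The flat sections are
$$\mathbf s_Z(a)=(2\pi i)^{-N}L_Z\Psi(a),\qquad \Psi(a)=z^{-\mathrm{Gr}}z^{c_1}\big(\widehat\Gamma\cup(2\pi i)^{\deg_0/2}\mathrm{inv}^*a\big).$$
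Here $\mathrm{Gr}$ is half the age-shifted degree and $\deg_0$ is the unshifted degree. We form $c_1$ and $\widehat\Gamma$ from $TX-\mathcal O(D)$, so $\Psi$ is also defined on $A$. The integral structure is $\mathbf s_Z(K(X)|_Z)$. With $-z=e^{-\pi i}z$, we have $S(\mathbf s_Za,\mathbf s_Zb)=\chi_Z(a,b)$.

The *flat coordinates* of a section $\xi$ are the $V$-valued function $\mathbf s_Z^{-1}\xi$. In flat coordinates the connection is ordinary differentiation, the pairing is the Euler form, and the integral sections are the constants in $K(X)|_Z$.

Let $R=\mathbb C[z][[Q]]$, where the exponents of $Q$ lie in $C^\vee\cap\mathbb L_{\mathbb Q}$ and have bounded denominators. Let $\mathcal M_Z=V\otimes R$ be the quantum $D$-module pulled back by the mirror map $\tau(Q)$ of §3. For $\widetilde Z$ the variables are $(Q,y)$ and the mirror map is $\widetilde\tau$. The variables $Q$ are always formal, and analytic statements are meant at each order in $Q$.

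Suppose that $\mathcal M$ is a module with a connection that is meromorphic at $y=\infty$. Its *monodromy invariant part restricted to $y=\infty$* is
$$\mathcal M_\infty=\Big\{\lim_{y\to\infty}\mathbf s^{-1}\xi\ :\ \xi\text{ is a section meromorphic at }\infty,\text{ and the limit exists in every sector}\Big\}.$$
Since $\xi$ is single-valued, each limit is monodromy invariant. For a logarithmic connection with nilpotent residue, $\mathcal M_\infty$ is the kernel of the residue, that is, the span of the values at $\infty$ of the invariant flat sections.

Put $W=(q^*A)|_{\widetilde Z}\subset\widetilde V$.

**Theorem A.**

**(a)** *The map $\widetilde\tau$ and the connection $\widetilde\tau^*\nabla^{\widetilde Z}$ converge for small $y\neq0$ and continue meromorphically along every path in $\mathbb C\setminus\{0,-c^{-c}\}$. After a gauge transformation with the same properties, invertible over polynomials in $z$, the connection is defined on a free $\mathbb C(y)[z][[Q]]$-module $\mathcal M$.*

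**(b)** *The flat sections $\mathbf s_{\widetilde Z}(w)$, $w\in W$, continued along the positive real axis, are invariant under monodromy around $y=\infty$.*

**(c)** *Let $\mathcal N\subset\mathcal M_\infty$ be the submodule of $W$-valued limits. The map*
$$\Theta:W\to V,\qquad (q^*a)|_{\widetilde Z}\mapsto a|_Z,$$
*is well defined. It induces a surjection $\mathcal N\to\mathcal M_Z$ that preserves the connections, including the $z$-direction, and the pairings.*

**(d)** *For every $a\in K(X)$, this surjection takes the flat section $\mathbf s_{\widetilde Z}(q^*a|_{\widetilde Z})|_{y=\infty}$ of $\mathcal N$ to $\mathbf s_Z(a|_Z)$.*

## 3. The mirror theorem

Put $D_0=D$ and $u_j=c_1(\mathcal O(D_j))$. Define $p\in\mathbb L\otimes H^2(X)$ by $\zeta\cdot p=c_1(\mathcal O(\zeta))/2\pi i$ for all characters $\zeta$. For $d\in\mathbb L_{\mathbb Q}$, let $\mathbf 1_d\in A$ be the unit of the sector of $e^{2\pi id}\in K$, or zero if that sector is empty. Then
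$$\mathcal O(\zeta)\,\mathbf 1_d=e^{2\pi i\,\zeta\cdot(d+p)}\,\mathbf 1_d.\tag{1}$$

Given a *shift* $l=(l_0,\dots,l_m)\in\mathbb Z^{m+1}$, put $\lambda_j(d)=D_j\cdot d+l_j$. Call $l$ *admissible* if $l_0\ge\sum_{j\geq1}\nu_jl_j$ for every monomial $x^\nu$ of weight $D$. Call $d$ *live* if $\{j\ge1:\lambda_j(d)\in\mathbb Z_{\ge0}\}$ is an anticone. We need three facts.

**(L1)** *If $d$ is not live, then $\mathbf 1_d/\prod_{j\ge1}\Gamma(1+\lambda_j(d+p))=0$.* Indeed, this is a multiple of the class of the locus where $x_j=0$ for all $j$ with $\lambda_j(d)\notin\mathbb Z_{\ge0}$. That locus is empty.

**(L2)** *If $d$ is live, then $\lambda_0(d)\in\mathbb Z$. If also $l$ is admissible, then $\lambda_0(d)\ge0$.* Choose $x^\nu$ of weight $D$ supported on the anticone of $d$. Then $\lambda_0(d)=\sum\nu_j\lambda_j(d)+(l_0-\sum\nu_jl_j)$.

**(L3)** *There is a unique $d_l$ with $\lambda_j(d_l)\le0$ for all $j\ge1$ and equality on an anticone. All live degrees lie in $d_l+C^\vee$.* If $b_j$ are the fan vectors, the numbers $-\lambda_j(d_l)$ are the coordinates of $-\sum l_jb_j$ in the cone containing it. For live $d$, we have $D_j\cdot(d-d_l)\ge0$ on the anticone of $d$, so $d-d_l\in C^\vee$.

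Write $[w]=z^w\Gamma(1+w)$. For admissible $l$, define
$$H_l=\sum_{d\text{ live}}Q^{d-d_l+p}\,\frac{[\lambda_0(d+p)]}{\prod_{j=1}^m[\lambda_j(d+p)]}\,\mathbf 1_d .$$
The identity $\Gamma(1+w)=w\Gamma(w)$ shows that $I_l:=\Psi H_l$ equals
$$Q^{2\pi ip/z}\sum_{d\text{ live}}Q^{d-d_l}\prod_{a=1}^{\lambda_0(d)}(u_0+az)\prod_{j=1}^m\frac{\prod_{a\le0}(u_j+az)}{\prod_{a\le\lambda_j(d)}(u_j+az)}\,\mathbf 1_{-d},$$
where $a\in\lambda_j(d)+\mathbb Z$ in the $j$th factor. Thus $I_0$ is the usual extended $I$-function, normalized to begin with $1$.

Let $L^{\rm tw}=1+O(z^{-1})$ be the fundamental solution of the Euler-twisted theory of $(X,\mathcal O(D))$. It satisfies $(L^{\rm tw}v)|_Z=L_Z(v|_Z)$ [I2, §2.4].

**Mirror theorem** ([CCIT2, §§4–5]). *There is a unique $A$-valued series $\tau=2\pi i\,p\log Q+O(Q)$ such that $L^{\rm tw}(\tau)I_0\in A\otimes R$.*

This is the statement that the $I$-function lies on Givental's cone. It has the following standard consequence.

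**Lemma 1.** *For admissible $l$, the series $\Upsilon_l=L^{\rm tw}(\tau)I_l$ lie in $A\otimes R$ and generate it. Hence, in flat coordinates, $\mathcal M_Z$ is the $R$-span of the $H_l|_Z$, and some of these form a basis.*

*Proof.* Present $X$ with one more coordinate, required to be nonzero, using the weights $(D_j,l_j)$ and $(0,1)$. Lift $D$ to $(D,l_0)$. By admissibility, the monomials of this weight have no common zero. The $I$-function of the new presentation is $I_0+z^{-1}xI_l+O(x^2)$, where $x$ is the new parameter. Apply the mirror theorem to it, apply $z\nabla_{\partial_x}$, and set $x=0$. This gives $\Upsilon_l\in A\otimes R$.

The space $A$ is spanned by nonzero monomials $\mathbf 1_{-d}\prod u_j^{n_j}$ with $n_j=0$ whenever $D_j\cdot d\notin\mathbb Z$. For such a monomial take $l_0=-D\cdot d$ and $l_j=-\lceil D_j\cdot d\rceil-n_j$. Then $l$ is admissible and $d_l=d$. The constant term $\Upsilon_l|_{Q=0}$ is the given monomial plus $z$ times classes of lower degree. The remaining claims follow by triangularity and completeness. ∎

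## 4. The contour integral

Apply §3 to $\widetilde X$, writing degrees as $(d,n)$. The analogue of $p$ is $(p,\sigma)$, where $\sigma=c_1(P)/2\pi i$. Translating $n$ by an integer, we may assume that the shift of $x_e$ is zero. So shifts are again vectors $l\in\mathbb Z^{m+1}$, and
$$\widetilde\lambda_0=\lambda_0+cn,\qquad \widetilde\lambda_e=-n,\qquad \widetilde\lambda_j=\lambda_j+n\ \ (1\le j\le k),\qquad \widetilde\lambda_j=\lambda_j\ \ (j>k).$$

We have $q(\widetilde U)\subset U$, and $\lambda_j=\widetilde\lambda_j+\widetilde\lambda_e$ for $1\le j\le k$. Hence $d$ is live whenever $(d,n)$ is, and the degree given by (L3) for $\widetilde X$ has the form $(d_l,n_l)$. Also, setting $x_e=1$ in a monomial of weight $\widetilde D$ gives one of weight $D$. So a shift admissible for $X$ is admissible for $\widetilde X$.

Fix $l$ admissible for $\widetilde X$ and a live $d$. Put $\alpha_j=\lambda_j(d+p)$ and define the $A$-valued function
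$$f(s)=\frac{[\alpha_0+cs]}{[-s]\prod_{j=1}^k[\alpha_j+s]\prod_{j>k}[\alpha_j]}\,\mathbf 1_d .$$
Because $c+1=k$, the power of $z$ in $f$ does not depend on $s$. By (L1) and (L2),
$$G_l:=y^{n_l}\widetilde H_l=\sum_{d\text{ live}}Q^{d-d_l+p}F_d(y),\qquad F_d(y)=\sum_{n>\gamma}f(n+\sigma)\,y^{n+\sigma}\,\mathbf 1_{(d,n)},$$
where $n\in\frac1c\mathbb Z$ and $\gamma=-(\lambda_0(d)+\frac12)/c$. All poles of $f$ lie to the left of $\gamma$.

We next define the operator that will turn out to be the monodromy. Let $\iota:E\to\widetilde X$ be the inclusion and $\pi:E\to B$ the $\mathbb P^c$-bundle. Put
$$\eta(t)=1-\mathcal O(D)\,t^c,\qquad \varrho(a)=\iota_!\pi^*\pi_!\iota^*\big(a\,\mathcal O(-\widetilde D)\big),\qquad \mu(a)=Pa-\varrho(\eta(P)a).$$
The operators $\varrho$ and $\mu$ on $\widetilde A$ are $A$-linear. The sheaves $\mathcal O(-1),\dots,\mathcal O(-c)$ on $\mathbb P^c$ are acyclic, so
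$$\varrho(P^j)=0\quad(0\le j<c),\qquad \varrho(\eta(P))=P-1,\qquad \mu(1)=1.\tag{2}$$

**Lemma 2.**

1. *The series $F_d$ converges for $0<|y|<c^{-c}$ and satisfies a Fuchsian equation with singularities only at $0,-c^{-c},\infty$.*
2. *Continue $F_d$ along the positive real axis. If $\lambda_0(d)\ge0$, then $F_d(y)=f(0)+O(|y|^{-1/(2c)})$ as $y\to\infty$ in any sector.*
3. *For large $|y|$, we have $F_d(e^{2\pi i}y)=\mu F_d(y)$.*

*Proof.* (1) We have
$$f(s+1)\prod_{j=1}^k(\alpha_j+s+1)=-f(s)\,s\prod_{j=1}^c(\alpha_0+cs+j).$$
So, with $\vartheta=y\partial_y$, the operator
$$\prod_{j=1}^k(\alpha_j+\vartheta)+y\,\vartheta\prod_{j=1}^c(\alpha_0+c\vartheta+j)$$
kills $F_d$ up to finitely many terms $y^a(\log y)^b$. A further polynomial in $\vartheta$ kills those. The resulting equation has leading coefficient $1+c^cy$ and is Fuchsian. The recursion also gives convergence.

(2) Put $t=e^{2\pi is}$. By (1), $P$ acts on $\mathbf 1_{(d,n)}$ as $e^{2\pi i(n+\sigma)}$. So, for $\varphi$ holomorphic near $n$ with values in $\mathbf 1_d\widetilde A$, Cauchy's formula gives
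$$2\pi i\operatorname*{Res}_{s=n}\ \varphi(s)\frac t{t-P}=\varphi(n+\sigma)\,\mathbf 1_{(d,n)}.\tag{3}$$
If the right side vanishes, then $\varphi(s)/(t-P)$ is holomorphic at $n$, because $s-n-\sigma$ divides $\varphi(s)-\varphi(n+\sigma)$.

For a rational function $h(t)$, let $\Sigma_+[h]$ be $2\pi i$ times the sum of the residues of $f(s)y^sh(t)$ to the right of $\operatorname{Re}s=\gamma$. Let $\Sigma_-[h]$ be the same sum on the left. By (3), and because $1/\Gamma(1-s)$ vanishes at the positive integers,
$$\Sigma_+\Big[\frac t{t-P}\Big]=F_d,\qquad \Sigma_+\Big[\frac t{t-1}\Big]=\sum_{n\in\mathbb Z,\ \gamma<n\le0}f(n)y^n .$$
The difference of the two kernels decays in both imaginary directions:
$$\kappa:=\frac t{t-P}-\frac t{t-1}=\frac{(P-1)\,t}{(t-P)(t-1)}=O\big(e^{-2\pi|\operatorname{Im}s|}\big).$$

At a fixed positive distance from $\frac1c\mathbb Z$ we have, for some $b$,
$$f(s)=O\big((1+|s|)^b\,c^{\,c\operatorname{Re}s}\,e^{\pi|\operatorname{Im}s|}\big).$$
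To see this, apply the reflection formula to $\Gamma(1-s)$ when $\operatorname{Re}s\ge0$, and to the other $k+1$ factors involving $s$ when $\operatorname{Re}s\le0$. In both cases the sines contribute $O(e^{\pi|\operatorname{Im}s|})$, since $k-c=1$. By Stirling's formula, the remaining quotient is $c^{cs}$ times a function of polynomial growth. The bound is locally uniform in complex parameters $\alpha_j$, so Cauchy's estimates take care of their nilpotent parts.

It follows that
$$\int_{\gamma-i\infty}^{\gamma+i\infty}f(s)\,y^s\,\kappa\;ds$$
is holomorphic on $|\arg y|<\pi$. For $|y|<c^{-c}$, move the line to the right by integer steps: the integral equals $-\Sigma_+[\kappa]$. For $|y|>c^{-c}$, move it to the left: the integral equals $\Sigma_-[\kappa]$. The continuation of $F_d$ is therefore
$$\boxed{\,F_d(y)=\sum_{n\in\mathbb Z,\ \gamma<n\le0}f(n)\,y^n\;-\;\Sigma_-[\kappa]\,}\tag{4}$$
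By the same bound, $\Sigma_-[\kappa]$ is a convergent series in the powers $y^n$ with $n\in\frac1c\mathbb Z$ and $n<\gamma$. Its coefficients are polynomials in $\log y$ of bounded degree. If $\lambda_0(d)\ge0$, then $\gamma<0$, so every term of (4) except $f(0)$ carries a negative power of $y$. This proves part 2.

(3) The finite sum in (4) is single-valued and comes from $A$, so it is fixed by both the monodromy and $\mu$. The monodromy sends $\Sigma_-[\kappa]$ to $\Sigma_-[t\kappa]$.

The quotient $(\eta(t)-\eta(P))/(t-P)$ is a polynomial of degree less than $c$ in $P$, so $\varrho$ kills it. Hence (2) gives
$$\mu\kappa=\frac{tP}{t-P}-\frac t{t-1}-\varrho\Big(\frac{t\,\eta(t)}{t-P}\Big)=t\kappa-\varrho\Big(\frac{t\,\eta(t)}{t-P}\Big).$$
It remains to check that $f(s)\eta(t)/(t-P)$ has no pole to the left of $\gamma$. On $\mathbf 1_d$ we have $\eta(t)=1-e^{2\pi i(\alpha_0+cs)}$, so $\eta(t)\Gamma(1+\alpha_0+cs)$ is entire. For $n<\gamma$, the degree $(d,n)$ is not live, by (L2). So (L1) and the sentence after (3) show that there is no pole at $n$. ∎

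Now suppose that $l$ is admissible for $X$. Then $\lambda_0(d)\ge0$ for all live $d$, and $f(0)$ is the coefficient of $H_l$ in degree $d$. Therefore
$$\boxed{\ \lim_{y\to\infty}G_l=q^*H_l\ }\tag{5}$$

## 5. Proof of Theorem A

**Step 1: analyticity.** Let $\mathcal F$ be the differential field generated over $\mathbb C$ by $y^{1/c}$, $\log y$ and the components of all the $F_d$ at $z=1$. By Lemma 2, its elements continue meromorphically along all paths in $\mathbb C\setminus\{0,-c^{-c}\}$.

Use Lemma 1 to choose shifts for which the $\widetilde\Upsilon_l|_{\widetilde Z}$ form a basis. Let $\Upsilon$ be the matrix with these columns, in a homogeneous basis of $\widetilde V$. The matrix with columns $\widetilde I_l|_{\widetilde Z}$ is $L_{\widetilde Z}^{-1}\Upsilon$. Removing its prefactor $Q^{2\pi ip/z}y^{2\pi i\sigma/z}$ gives
$$J=\Lambda\Upsilon,\qquad \Lambda=1+O(z^{-1}).$$
The coefficient $J_d$ of $Q^d$ has convergent entries in $\mathcal F[z^{\pm1}]$.

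Such a factorization is unique, so both factors inherit the homogeneity of $J$. The variable $y$ has degree $k-1-c=0$. Thus, with respect to the grading, $\Lambda_0$ is block unitriangular and $\Upsilon_0$ is block triangular in the opposite direction. The diagonal blocks of $\Upsilon_0$ are invertible and independent of $z$. Gaussian elimination on $J_0$ shows that $\Lambda_0^{\pm1}$ has entries in $\mathcal F[z^{-1}]$ and $\Upsilon_0^{\pm1}$ has entries in $\mathcal F[z]$.

For $d\ne0$,
$$\Lambda_0^{-1}\Lambda_d+\Upsilon_d\Upsilon_0^{-1}=\Lambda_0^{-1}\Big(J_d-\sum_{\substack{d'+d''=d\\ d',d''\ne0}}\Lambda_{d'}\Upsilon_{d''}\Big)\Upsilon_0^{-1}.$$
The first term on the left has only negative powers of $z$, and the second only nonnegative powers. By induction on $\omega\cdot d$, all coefficients of $\Lambda$ and $\Upsilon$ converge and lie in $\mathcal F$. The same then holds for the connection, and for $\widetilde\tau$, because $L_{\widetilde Z}^{-1}1=1+\widetilde\tau/z+O(z^{-2})$.

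**Step 2: rationality and invariance.** By nondegeneracy, the kernel of $\widetilde A\to\widetilde V$ is the annihilator of $[\mathcal O_{\widetilde Z}]$, or equivalently of $\eta(P)$. On this kernel $\mu=P$, so $\mu$ descends to $\widetilde V$.

The fundamental group of $\mathbb C\setminus\{0,-c^{-c}\}$ is generated by a small circle about $0$ and a large circle reached along the positive axis. The first multiplies every $G_l$ by $P$. The second applies $\mu$ to every $G_l$, by Lemma 2.

Let $\mathbb G$ be the matrix whose columns are the $G_l|_{\widetilde Z}$ for the chosen shifts. Both loops act by constant operators, so the expressions
$$\mathbb G^{-1}\,G_l|_{\widetilde Z}\quad(l\text{ admissible for }\widetilde X),\qquad \mathbb G^{-1}z\partial\,\mathbb G\quad(\partial=Q_j\partial_{Q_j},\ y\partial_y,\ z\partial_z)$$
are single-valued. By Lemma 1 and Step 1, their entries lie in $\mathcal F[z][[Q]]$. A single-valued rational expression in solutions of Fuchsian equations is a rational function (Schlesinger's theorem [PS, Theorem 5.8]).

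So the $G_l|_{\widetilde Z}$ span a free $\mathbb C(y)[z][[Q]]$-module $\mathcal M$ with basis $\mathbb G$, and each $z\partial$ preserves it. This proves (a). Its monodromy at infinity, in flat coordinates, is $\mu$. Since $\mu$ is $A$-linear and $\mu(1)=1$, it fixes $W$ pointwise. This proves (b).

**Step 3: the pairing.** We have $Rq_*\mathcal O(jE)=\mathcal O$ for $0\le j\le c$, again because $\mathcal O(-1),\dots,\mathcal O(-c)$ are acyclic on $\mathbb P^c$. Hence
$$q_![\mathcal O_{\widetilde Z}]=q_!\big(1-\mathcal O(-q^*D+cE)\big)=1-\mathcal O(-D)=[\mathcal O_Z].$$
The projection formula gives
$$\chi_{\widetilde Z}(q^*a,q^*b)=\chi_Z(a,b)\qquad(a,b\in A).\tag{6}$$
If $(q^*b)|_{\widetilde Z}=0$, then (6) and nondegeneracy give $b|_Z=0$. So $\Theta$ is well defined and preserves the pairings.

**Step 4: the limit.** At each order in $Q$, flat coordinates involve only finitely many monomials in $z$, $\log z$ and $\log Q$. So limits in $y$ commute with derivatives in $Q$ and $z$. Thus $\mathcal N$ is a $D$-submodule of $\mathcal M_\infty$, and the constant map $\Theta$ commutes with the connections.

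By (5), $\mathcal N$ contains $(q^*H_l)|_{\widetilde Z}$ for every $l$ admissible for $X$. By Lemma 1, $\Theta(\mathcal N)\supset\mathcal M_Z$.

Conversely, let $w\in\mathcal N$ be the limit of a section $\xi$. For the same shifts $l$, (5) and (6) give, in flat coordinates,
$$S_Z(H_l|_Z,\Theta w)=\lim_{y\to\infty}S_{\widetilde Z}(G_l|_{\widetilde Z},\xi)\in z^NR .$$
The last assertion holds because, at each order in $Q$, the pairing of two sections is $z^N$ times a polynomial in $z$. Some of the $H_l|_Z$ form a basis of $\mathcal M_Z$, and their Gram matrix for $z^{-N}S_Z$ is invertible over $R$. So $\Theta w$ has coefficients in $R$ in that basis. Hence $\Theta(\mathcal N)=\mathcal M_Z$, which proves (c).

Finally, adjoin $\log Q$, $\log z$ and the rational powers of $z$, as one must to write flat sections. By Lemma 1 the $H_l$ then span $A$, so $\mathcal N$ spans $W$. The flat sections of $\mathcal N$ are therefore the constants in $W$. Statement (d) is now the definition of $\Theta$. ∎

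## 6. The formulation with the auxiliary stack

In [MS, Theorem 8.2], the continued connection is presented as the narrow quantum $D$-module of an auxiliary stack. This section recovers that statement from formula (4).

Add a coordinate $x_f$ of weight $-\widetilde D$. The semistable locus of $(\omega,0)$ is $q^{-1}(U)\times\mathbb C$, because $(\omega,0)+\epsilon\widetilde D$ lies in the chamber of $\widetilde X$ for all $\epsilon>0$. There are two adjacent GIT quotients.

- Removing $\{x_1=\dots=x_k=0\}$ gives the total space $\widetilde\pi:\widetilde{\mathcal T}\to\widetilde X$ of $\mathcal O(-\widetilde D)$.
- Removing $\{x_e=x_f=0\}$ gives the stack $\overline{\mathcal T}$ of [MS].

Both map to $X$ by $q$. Let $\bar\jmath:X\to\overline{\mathcal T}$ be the inclusion of $\{x_f=0\}$. Let $\bar P$ be the line bundle of weight $(0,1)$ on $\overline{\mathcal T}$. The Koszul resolutions give
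$$\bar\jmath_!a=\eta(\bar P)\,a,\qquad(\bar P-1)\,\eta(\bar P)=0.\tag{7}$$

Let $\boldsymbol\nabla$ be the narrow quantum $D$-module of $\overline{\mathcal T}$, pulled back by its mirror map. As in [MS], its flat sections are spanned by
$$\bar{\mathbf s}(a)=(2\pi i)^{-N-2}\bar L\,\bar\Psi(a)$$
for compactly supported classes $a$, and their pairing is the Euler form. We write its monomial of degree $(d,n)$ as $e^{\pi i\widetilde D\cdot(d,n)}Q^dy^n$.

We use two published facts.

- The toric mirror theorem [CCIT1]: the mirror theorem of §3, with the factor $[\lambda_0]$ omitted, holds for the untwisted theory of a semiprojective toric stack. Lemma 1 follows as before for every shift such that some degree has all $\lambda_j\le0$. This condition says that the added vector lies in the support of the fan.
- The Fourier–Mukai functor $\mathbb{FM}$ from $\overline{\mathcal T}$ to $\widetilde{\mathcal T}$, through their common toric blow-up, is a derived equivalence [CIJS]. It and its inverse preserve compact supports, since both blow-down maps are proper.

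Put $\phi(a)=(\widetilde\pi_!\,\mathbb{FM}\,a)|_{\widetilde Z}$. The two transformations of [MS] are characterized by
$$\Theta^{\widetilde Z}\,\bar{\mathbf s}(a)=\mathbf s_{\widetilde Z}(\phi a),\qquad \Theta^Z(\bar\jmath_*v)=2\pi iz\;v|_Z .$$
We take these formulas as definitions. The second is well defined because $\bar\jmath_*v=0$ implies $u_0v=0$. Its domain $\bar\jmath_*A$ is the space denoted $u_{\mathbf f}H^*_{\rm CR}(\overline{\mathcal T})$ in [MS].

**Theorem B.**

1. *The map $\Theta^{\widetilde Z}$ is a pairing-preserving gauge equivalence from $\boldsymbol\nabla$ to the continuation of $\widetilde\tau^*\nabla^{\widetilde Z}$. The matrix $z^{-1}\Theta^{\widetilde Z}$ and its inverse are polynomial in $z$ at each order in $Q$.*
2. *The monodromy invariant part of $\boldsymbol\nabla$, restricted to $y=\infty$, contains the $D$-submodule $\bar\jmath_*A\otimes R$. The map $\Theta^Z$ sends it onto $z\mathcal M_Z$, preserving connections and pairings. In particular it is onto when $z$ is inverted, as it is in [MS].*
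3. *For $a\in K(X)$, we have $\phi(\bar\jmath_!a)=(q^*a)|_{\widetilde Z}$ and*
$$\mathbf s_Z(a|_Z)=\Theta^Z\Big((\Theta^{\widetilde Z})^{-1}\mathbf s_{\widetilde Z}(\phi\,\bar\jmath_!a)\Big)\Big|_{y=\infty}.$$

*Proof.* **The map $\phi$.** The common blow-up is the blow-up of $\widetilde{\mathcal T}$ along $\{x_e=x_f=0\}$ with weights $(1,c)$. Let $\widehat E$ be its exceptional divisor. On this blow-up $\bar P=P\otimes\mathcal O(\widehat E)$, and $\mathcal O(j\widehat E)$ pushes forward to $\mathcal O$ for $0\le j\le c$. Hence
$$\mathbb{FM}(a\bar P^j)=aP^j\qquad(a\in A,\ 0\le j\le c).\tag{8}$$

By the Koszul resolution, a compactly supported class $b$ on $\widetilde{\mathcal T}$ equals $\eta(P)\,\widetilde\pi_!b$. Likewise $\chi(\eta(P)b,\eta(P)b')=\chi_{\widetilde Z}(b,b')$ for $b,b'\in\widetilde A$. So $\phi$ is an isometry from the narrow cohomology onto $\widetilde V$, and
$$\phi(a)=b|_{\widetilde Z}\iff\mathbb{FM}\,a=\eta(P)\,b.$$
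In particular, (7) and (8) give $\phi(\bar\jmath_!a)=(q^*a)|_{\widetilde Z}$.

**Part 1.** The series of $\overline{\mathcal T}$ satisfy recursions of the same form as in Lemma 2. So the argument of Step 1 shows that $\boldsymbol\nabla$ is analytic in $y$ and continues along the same paths.

Let $l$ be admissible for $\widetilde X$, and give $x_f$ the shift $-l_0-1$. At the degree $(d_l,n_l)$ all the shifted weights are nonpositive, so the toric mirror theorem applies. The reflection formula reads
$$\frac{e^{\pi iw}}{[-w-1]}=\frac z{2\pi i}\,(1-e^{2\pi iw})\,[w].$$
Combining it with (3), we obtain a section of the quantum $D$-module of $\overline{\mathcal T}$, polynomial in $z$, with flat coordinates
$$\bar G_l=z\sum_{d\text{ live}}Q^{d-d_l+p}\,(\Sigma_++\Sigma_-)\Big[\frac{t\,\eta(t)}{t-\bar P}\Big].$$

By (7), the kernel here equals
$$t\,\frac{\eta(t)-\eta(\bar P)}{t-\bar P}+\frac{t\,\eta(\bar P)}{t-1},$$
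which is a polynomial of degree at most $c$ in $\bar P$. By (8), $\mathbb{FM}$ sends it to
$$t\,\frac{\eta(t)-\eta(P)}{t-P}+\eta(P)\frac t{t-1}\;=\;\frac{t\,\eta(t)}{t-P}-\eta(P)\,\kappa .$$
Evaluate $\Sigma_+$ using the left side, whose first term is a polynomial in $t$ and contributes nothing. Evaluate $\Sigma_-$ using the right side, whose first term contributes nothing by the proof of Lemma 2(3). The total is $\eta(P)$ times (4). So $\bar G_l$ is narrow, and
$$\phi\,\bar G_l=z\,G_l|_{\widetilde Z}.\tag{9}$$

Thus $z(\Theta^{\widetilde Z})^{-1}$ sends the basis $\mathbb G$ of $\mathcal M$ to sections of $\boldsymbol\nabla$. Its matrix $\mathsf B(z)$ is therefore polynomial in $z$ at each order in $Q$. Since $\phi$ is an isometry, $\mathsf B$ preserves the pairings $\langle\xi(-z),\xi'(z)\rangle$ up to a nonzero constant. Both Gram determinants are units, so $\det\mathsf B(-z)\det\mathsf B(z)$ is a unit. Hence $\mathsf B$ is invertible, which proves part 1.

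**Parts 2 and 3.** The bundle $\bar P^{-c}$ is generated by $x_e^c$ and the monomials $x_f\,q^*x^\nu$ with $x^\nu$ of weight $D$. So $\bar L$ involves only nonpositive powers of $y$, apart from a right-hand factor $y^{-c_1(\bar P)/z}$. Since $\bar P|_X$ is trivial, the sections $\bar{\mathbf s}(\bar\jmath_!a)$ are monodromy invariant and have limits at $y=\infty$.

The reflection formula gives $\bar\Psi\,\bar\jmath_!=\frac{2\pi i}z\,\bar\jmath_*\,e^{\pi iu_0/z}\,\Psi$. Therefore
$$\bar{\mathbf s}(\bar\jmath_!a)\big|_{y=\infty}=\frac{(2\pi i)^{-N}}{2\pi iz}\;\Xi\,L^{\rm tw}\Psi a,\qquad\text{where}\quad \Xi=(\bar L\,\bar\jmath_*)\big|_{y=\infty}\,e^{\pi iu_0/z}\,(L^{\rm tw})^{-1}.\tag{10}$$

Let $l$ be admissible for $X$. By (9) and Lemma 2(2), $\bar G_l=z\,\bar\jmath_!H_l+O(|y|^{-1/(2c)})$. The operator $\bar{\mathbf s}$ grows at most like a power of $\log y$. So the section $\bar{\mathbf s}(\bar G_l)$ tends to a nonzero constant times $\Xi\Upsilon_l$, which is therefore polynomial in $z$. The $\Upsilon_l$ generate $A\otimes R$, so $\Xi$ has no negative powers of $z$. But $\Xi=\bar\jmath_*+O(z^{-1})$ by its definition. Hence $\Xi=\bar\jmath_*$.

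Now (10) shows that the limits of the invariant flat sections $\bar{\mathbf s}(\bar\jmath_!a)$ span $\bar\jmath_*A$, and that $\Theta^Z$ sends them to $\mathbf s_Z(a|_Z)$. So $\bar\jmath_*A\otimes R$ is a $D$-submodule and $\Theta^Z$ is flat. It preserves the pairings by (6), and its image is $z\mathcal M_Z$ by definition. This proves parts 2 and 3. ∎
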